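\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Sub}[1]{\textsf{Subspace}$(#1)$}
\newcommand{\ULC}{\textsf{Unique Label Cover}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\tr}{\mathsf{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eps}{\varepsilon}

\title{Simpler Algorithms and Hardness for Subspace Approximation}
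\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \Sub{k,p} one seeks a $k$-dimensional subspace of $\R^n$ that minimizes the
$\ell_p$ norm of its Euclidean distances to given points. Let $\gamma_p$ be the
$L_p$ norm of a standard Gaussian. Deshpande, Tulsiani and Vishnoi gave an
algorithm with ratio about $\sqrt2\,\gamma_p$ for $p\ge2$, and proved that any
constant ratio below $\gamma_p$ is Unique-Games hard. Guruswami, Raghavendra, Saket
and Wu strengthened the second result to NP-hardness. We give short proofs of
these results.

\medskip
Our rounding algorithm applies random signs to a projection with a prescribed
diagonal. Its analysis is one chain of inequalities, and it removes the factor
$\sqrt2$, so that it has the optimal ratio $\gamma_p$ for every $k$.

\medskip
Our NP-hardness proof starts from the basic PCP theorem for 3SAT and uses no
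parallel repetition, smooth Label Cover or list decoding. A formula defines a
linear subspace, and the hard instance is built from a tensor power of it. Soundness
rests on one elementary inequality, which passes to tensor powers by a two-step
induction.
\end{abstract}

\noindent\textbf{Keywords:} subspace approximation, convex programming, hardness
of approximation, tensor products

\section{Introduction}

Fitting a subspace to a cloud of points is a basic way to compress data and to
expose its structure. The fit is most often measured by squared distances, while
higher powers are appropriate when no point should be left far from the
subspace. These choices lead to the following family of problems.

\medskip
\noindent\underline{\Sub{k,p}}: The input is a list $a_1,\dots,a_m\in\R^n$ and an
integer $0\le k<n$. The goal is to find a linear subspace $V$ attaining
\[
\opt=\min_{\dim V=k}\Big(\sum_{i=1}^m d(a_i,V)^p\Big)^{1/p},
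\]
where $d$ is Euclidean distance.

\medskip
What is known depends on the exponent.
\begin{enumerate}
\item \textbf{Least squares ($p=2$):} The singular value decomposition gives an
optimal subspace.

\item \textbf{Outer radii ($p=\infty$):} Varadarajan, Venkatesh, Ye and Zhang
\cite{VVYZ}, building on Nemirovski, Roos and Terlaky \cite{NRT}, round a
semidefinite program to get an $O(\sqrt{\log m})$ approximation.

\item \textbf{Fixed $2<p<\infty$:} Constant $k$ admits approximation schemes
\cite{SV,DV}. For general $k$, the answer is governed by the $L_p$ norm
$\gamma_p$ of a standard Gaussian.
\begin{enumerate}
\item \emph{Algorithms:} Deshpande, Tulsiani and Vishnoi \cite{DTV} obtain the
ratio $\gamma_q\sqrt{2-1/(n-k)}$, where $q=2\lceil p/2\rceil$. They also show
that their convex relaxation has gap at least $\gamma_p$.
\item \emph{Hardness:} The same paper reduces \ULC{} \cite{Khot} to approximating
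\Sub{n-1,p} within $(1-\eta)\gamma_p$. Guruswami, Raghavendra, Saket and Wu
\cite{GRSW} prove NP-hardness for the same factor by reducing from smooth Label
Cover. A proof of the Unique Games Conjecture has recently been announced
\cite{OAI}; we do not use it.
\end{enumerate}
\end{enumerate}

\subsubsection*{Our work}

We give new proofs of the two main theorems of \cite{DTV}, the rounding theorem
and the hardness theorem, each in a stronger form.

The rounding in \cite{DTV} packs eigenvectors greedily into bins, bounds the
weight of the lightest bin, and expands a moment over the bins. We replace all of this
by one application of the Schur--Horn theorem for projections, whose short proof
is included, and the triangle inequality. The resulting ratio is $\gamma_q$ for
every $k$ (Theorem~\ref{thm:algo}). With Haagerup's form of Khintchine's
inequality it becomes $\gamma_p$ for every real $p\ge2$, which matches both the
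gap and the hardness. Random signs in the eigenbasis are already used in
\cite{NRT,VVYZ,DTV}. To our knowledge, combining them with a Schur--Horn
projection for this purpose is new.

For hardness, the simplest unconditional argument we know is that of
\cite{GRSW}; see also the general version by Bri\"et, Regev and Saket \cite{BRS}.
On top of the PCP theorem, it needs parallel repetition \cite{Raz}, a smooth
version of Label Cover \cite{KhotSmooth} with bounded preimages and weak
expansion, and a decoding of lists of large coordinates. Our proof
(Theorem~\ref{thm:hard}) needs none of these. It goes from gap 3SAT, with an
arbitrarily small constant gap, straight to the sharp constant. We keep the
Bernoulli test of \cite{DTV}, and we encode assignments by homogeneous linear
equations as in \cite{GRSW,BRS}. The new ingredient is Lemma~\ref{lem:one}, an
inequality for vector-valued solutions of these equations that is preserved under
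tensoring.

NP-hardness implies the Unique-Games hardness theorem of \cite{DTV}. Since
their reduction does not itself invoke the PCP theorem, Appendix~\ref{app:ug}
also proves their exact statement in under a page without it.

\subsubsection*{Other related problems}

\paragraph{Grothendieck-type problems.}
Gaussian moments are also the approximation thresholds for the
$L_p$-Grothendieck problem \cite{KNS,GRSW} and the little Grothendieck problem
\cite{BRS}. The reduction of \cite{BRS} shows that it is hard to find a vector
with sparse blocks in a subspace. This statement is isolated in \cite{ENO} and
used, together with tensor powers, in \cite{Per}. Lemma~\ref{lem:tensor} is an
analogue in which the blocks are averaged in $L_p$ instead of $L_2$. We make no
claim about those other problems.

\paragraph{Amplification by tensoring.}
Our induction is modeled on the slicing proof that $p\to q$ norms are
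multiplicative for $p\le q$ \cite{Beckner,BGGLT}. In \cite{BGGLT} that proof
amplifies a gap first obtained from smooth Label Cover. Tensor powers of subspaces
amplify Hamming-weight gaps in \cite{BGLR}. Proving a vector-valued bound so that
it survives products is also the strategy of Dinur and Steurer \cite{DS}.

\section{Preliminaries and Notation}

For a vector, $\norm{\cdot}_p$ is the usual $\ell_p$ norm and $\norm{\cdot}$ is the
Euclidean norm. For a random variable $Y$ we put
$\norm{Y}_{L_p}=(\E|Y|^p)^{1/p}$. Expectations over finite sets are uniform. Like
\cite{DTV}, we describe computations in real arithmetic; see
Remark~\ref{rem:bits} for the precision needed in the reduction.

\subsection{The Subspace Approximation Problem}

We specify $V$ by a matrix $Z\in\R^{n\times(n-k)}$ whose columns are an
orthonormal basis of $V^\perp$, so that $d(a,V)=\norm{Z^Ta}$. In particular, for
$k=n-1$,
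\[
\opt^p=\min_{\norm z=1}\sum_{i=1}^m|\ip{a_i}{z}|^p .
\]

\subsection{Bernoulli and Gaussian Random Variables}

Let $g$ be a standard Gaussian and $\gamma_p=\norm g_{L_p}$. For $b\in\R^R$ define
\[
F_p(b)=\Big(\E_{x\in\{-1,1\}^R}|\ip bx|^p\Big)^{1/p}.
\]
Then $F_p(b)\ge F_2(b)=\norm b$ for $p\ge2$, and $F_p(b)=1$ when $b$ is a standard
basis vector. We need two classical facts, Khintchine's inequality and a form of
the central limit theorem.

\begin{claim}\label{clm:khin}
If $q\ge2$ is an even integer, then $F_q(b)\le\gamma_q\norm b$ for all $b$.
\end{claim}
\begin{proof}
Expand $\E\ip bx^q$. Terms with an odd exponent vanish, and the others have
nonnegative coefficients. Replacing the signs by independent standard Gaussians
keeps the former at zero and cannot decrease the latter, since $\E g^{2j}\ge1$.
After the replacement the expectation is $\gamma_q^q\norm b^q$.
\end{proof}

Haagerup \cite{Haa} proved that $F_q(b)\le\gamma_q\norm b$ holds for every real
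$q\ge2$. We use his theorem only in the last sentence of Theorem~\ref{thm:algo},
which goes beyond the statement in \cite{DTV}.

\begin{claim}\label{clm:clt}
For every $p\ge2$ and $\eta\in(0,1)$ there is $K=K(p,\eta)$ such that, for all $R$
and all $b\in\R^R$,
\[
(\gamma_p-\eta/2)\norm b\;\le\;F_p(b)+K\norm b_\infty .
\]
\end{claim}
\begin{proof}
If every $K$ fails, there is a sequence of unit vectors $b$ with
$F_p(b)<\gamma_p-\eta/2$ and $\norm b_\infty\to0$. Along this sequence the
characteristic function $\prod_i\cos(sb_i)$ of $\ip bx$ tends to $e^{-s^2/2}$, so
$\ip bx$ tends to $g$ in distribution. Hence
$\liminf F_p(b)^p\ge\E\min(|g|^p,T)$ for every $T$. Letting $T\to\infty$ gives
$\liminf F_p(b)\ge\gamma_p$, a contradiction.
\end{proof}

\section{Technical Overview}

\subsection{Algorithm for \texorpdfstring{\Sub{k,p}}{Subspace(k,p)}}
The relaxation replaces the projection $ZZ^T$ by a matrix $0\preceq X\preceq I$.
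In an eigenbasis of $X$, there is a true projection with the same diagonal as $X$.
Conjugating it by random signs makes every off-diagonal entry vanish on average.
We thus get a random projection of the right rank with mean exactly $X$, and the
only loss is the constant in Khintchine's inequality.

\subsection{A gap instance}
The Gaussian instance of \cite{DTV} shows that this loss is necessary. We recall
it in Section~\ref{sec:gap}, with the law of large numbers in place of explicit
tail estimates.

\subsection{NP-hardness}
The test $F_p$ gives value $1$ to a standard basis vector, and value at least
about $\gamma_p$ to a unit vector with small coordinates. So we want a subspace of
vectors, divided into blocks, with two properties. For a satisfiable formula, it
contains a vector all of whose blocks are basis vectors. For a formula far from
satisfiable, the blocks of every vector in it have small coordinates on average.

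A formula has a natural subspace $L$, with one block for each clause. If the
formula is far from satisfiable, then on average the $\ell_p$ norm of a block is
slightly smaller than its $\ell_2$ norm. The proof of this uses only the triangle
inequality, so it remains true when the entries are vectors. In $L^{\otimes t}$ we
can then change $\ell_p$ into $\ell_2$ one tensor factor at a time, treating the
factors already changed as vector entries. Each step gains the same constant
factor.

\section{Approximation Algorithm via Convex Programming}\label{sec:algo}

We use the relaxation of \cite{DTV}:
\begin{equation}\label{eq:relax}
\text{minimize}\quad\Big(\sum_{i=1}^m(a_i^TXa_i)^{p/2}\Big)^{1/p}
\qquad\text{subject to}\quad 0\preceq X\preceq I,\quad\tr(X)\ge n-k .
\end{equation}
Taking $X=ZZ^T$ shows that its value is at most $\opt$. For $p\ge2$ the $p$th power
of the objective is convex, so the program can be solved to any desired accuracy
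in polynomial time.

The next claim is the projection case of the Schur--Horn theorem \cite{Horn},
also called the finite Carpenter's theorem \cite{Kad,BJ}.

\begin{claim}\label{clm:horn}
Given $\lambda\in[0,1]^n$ with integer sum, one can construct in polynomial time
an orthogonal projection $P\in\R^{n\times n}$ with diagonal $\lambda$.
\end{claim}
\begin{proof}
For $n=1$ take $P=(\lambda_1)$. Let $n\ge2$. Replacing $\lambda$ by
$\mathbf 1-\lambda$ and $P$ by $I-P$ if necessary, assume that
$s=\lambda_1+\lambda_2\le1$, and write $\lambda_1=s\cos^2\phi$. By induction there
is a projection $P'$ with diagonal $(s,\lambda_3,\dots,\lambda_n)$. The map
$Ju=(u_1\cos\phi,\,u_1\sin\phi,\,u_2,\dots,u_{n-1})$ is an isometry from
$\R^{n-1}$ into $\R^n$. So $P=JP'J^T$ is a projection, and its diagonal is
$\lambda$.
\end{proof}

\begin{center}
\fbox{\begin{minipage}{0.92\linewidth}
\underline{\textsf{Input}}: A feasible solution $X$ of \eqref{eq:relax}.
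\begin{enumerate}
\item Write $\frac{n-k}{\tr(X)}X=U\diag(\lambda)U^T$ with $U$ orthogonal.
\item Construct a projection $P$ with diagonal $\lambda$. Its rank is its trace,
$n-k$. Write $P=WW^T$, where $W\in\R^{n\times(n-k)}$ has orthonormal columns.
\item Choose $x\in\{-1,1\}^n$ uniformly and output $Z=U\diag(x)W$.
\end{enumerate}
\end{minipage}}
\end{center}

The output is always feasible, because $Z^TZ=W^TW=I$.

\begin{theorem}\label{thm:algo}
Let $p\ge1$ and $q=2\lceil p/2\rceil$. For every feasible $X$, the algorithm
satisfies
\[
\E\Big(\sum_{i=1}^m\norm{Z^Ta_i}^p\Big)^{1/p}
\;\le\;\gamma_q\Big(\sum_{i=1}^m(a_i^TXa_i)^{p/2}\Big)^{1/p}.
\]
For $p\ge2$ the same holds with $q=p$.
\end{theorem}
\begin{proof}
Fix $a\in\R^n$ and put $u=U^Ta$. The $j$th coordinate of $Z^Ta$ is the Bernoulli
sum $Y_j=\sum_rx_ru_rW_{rj}$. Apply the triangle inequality in $L_{q/2}$, then
Claim~\ref{clm:khin}, then $\sum_jW_{rj}^2=\lambda_r$:
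\[
\Big\lVert\sum_jY_j^2\Big\rVert_{L_{q/2}}
\le\sum_j\norm{Y_j}_{L_q}^2
\le\gamma_q^2\sum_{j,r}u_r^2W_{rj}^2
=\gamma_q^2\sum_r\lambda_ru_r^2
\le\gamma_q^2\,a^TXa .
\]
Since $p\le q$, this gives $\E\norm{Z^Ta}^p\le\gamma_q^p(a^TXa)^{p/2}$. Sum over the
points and use the concavity of $y\mapsto y^{1/p}$. For the last assertion, use
Haagerup's inequality in place of Claim~\ref{clm:khin}.
\end{proof}

\section{A Gap Instance for the Convex Relaxation}\label{sec:gap}

This section is not needed for the other results.

\begin{theorem}[\cite{DTV}]\label{thm:gap}
Fix $p\ge2$, $\eta>0$ and a sufficiently large $n$. Let $a_1,a_2,\dots$ be
independent standard Gaussian vectors in $\R^n$. Almost surely, for all large $m$,
the instance $a_1,\dots,a_m$ of \Sub{n-1,p} has optimum at least
$(1-\eta)\gamma_p$ times the value of \eqref{eq:relax}.
\end{theorem}
\begin{proof}
Scale the points by $m^{-1/p}$. A unit normal $z$ then costs
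$N_m(z)=(\frac1m\sum_{i}|\ip{a_i}z|^p)^{1/p}$, while $X=I/n$ costs
$\Lambda_m/\sqrt n$, where $\Lambda_m=(\frac1m\sum_{i}\norm{a_i}^p)^{1/p}$.
By the strong law, almost surely $\Lambda_m\to\Lambda=(\E\norm{a_1}^p)^{1/p}$, and
$N_m\to\gamma_p$ on a countable dense subset of the sphere. As $N_m$ is
$\Lambda_m$-Lipschitz, $N_m\to\gamma_p$ uniformly on the sphere. Finally,
$\Lambda^2/n$ is the $L_{p/2}$ norm of an average of $n$ independent copies of $g^2$.
It tends to $1$ as $n\to\infty$, by the law of large numbers in $L_{p/2}$.
\end{proof}

\section{NP-Hardness}\label{sec:hard}

\subsection{The PCP Theorem}

We use the PCP theorem in its textbook form.

\begin{theorem}[\cite{AS,ALMSS}]\label{thm:pcp}
There is $\eps_0\in(0,1)$ for which it is NP-hard to distinguish the following two
kinds of 3CNF formulas, with three distinct variables in each clause: satisfiable
formulas, and formulas in which every assignment violates at least an $\eps_0$
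fraction of the clauses.
\end{theorem}

We call formulas of the second kind \emph{far from satisfiable}.

\subsection{Reduction from 3SAT}

Fix $p>2$. Let $\calC$ be the list of clauses. For each $C\in\calC$, index the
seven satisfying assignments of its three variables by $\alpha\in[7]$, and write
$\alpha(v)$ for the value given to the variable $v$. Call a family
$(b_{C,\alpha})$ of vectors in $\R^h$ \emph{consistent} if there are vectors $c$
and $y_v$ such that
\begin{equation}\label{eq:cons}
\sum_\alpha b_{C,\alpha}=c
\qquad\text{and}\qquad
\sum_{\alpha:\,\alpha(v)=1}b_{C,\alpha}=y_v
\qquad\text{for all $C\in\calC$ and $v\in C$.}
\end{equation}
Let $L\subseteq\R^{\calC\times[7]}$ be the subspace of consistent families of real
numbers. A family of vectors is consistent exactly when each of its $h$
coordinates belongs to $L$. Also $L\ne0$, since with $c=y_v=0$ each clause has
four equations in seven unknowns.

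Let $t$ be a constant, chosen below. The tensor power
$L^{\otimes t}\subseteq\R^{\calC^t\times[7]^t}$ is the span of the products of $t$
elements of $L$. An element $b$ of it has one \emph{block} $b_S\in\R^{7^t}$ for each
$S\in\calC^t$. The reduction outputs the problem
\begin{equation}\label{eq:inst}
\text{minimize}\quad\Big(\E_SF_p(b_S)^p\Big)^{1/p}
\qquad\text{subject to}\quad b\in L^{\otimes t},\quad\E_S\norm{b_S}^2=1 .
\end{equation}
This is an instance of \Sub{n-1,p} with $n=\dim L^{\otimes t}$. Indeed, choose a
basis of $L^{\otimes t}$ that is orthonormal for the inner product
$\E_S\ip{b_S}{b'_S}$, and let $z\in\R^n$ be the coordinates of $b$. The constraint
becomes $\norm z=1$. The points are the coefficient vectors of the linear forms
$z\mapsto m^{-1/p}\ip{b_S}{x}$, for $S\in\calC^t$ and $x\in\{-1,1\}^{7^t}$. There are
$m=|\calC|^t\,2^{7^t}$ of them, so the reduction takes polynomial time.

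\subsubsection*{Completeness}

\begin{claim}\label{clm:complete}
If the formula is satisfiable, then $\opt\le1$.
\end{claim}
\begin{proof}
Given a satisfying assignment $\sigma$, let $b_{C,\alpha}$ be $1$ if $\alpha$ is the
restriction of $\sigma$ to $C$, and $0$ otherwise. Then \eqref{eq:cons} holds with
$c=1$ and $y_v=\sigma(v)$. Every block of $b^{\otimes t}$ is a standard basis vector,
so $b^{\otimes t}$ is feasible and has value $1$.
\end{proof}

\subsubsection*{Soundness}

Assume that the formula is far from satisfiable, and put
\[
\theta=1-\eps_0\,(2^{p/2-1}-1)\,24^{-p}\in(0,1).
\]

\begin{lemma}\label{lem:one}
Every consistent family of vectors, in any dimension, satisfies
\[
\E_C\sum_\alpha\norm{b_{C,\alpha}}^p\;\le\;
\theta\,\E_C\Big(\sum_\alpha\norm{b_{C,\alpha}}^2\Big)^{p/2}.
\]
\end{lemma}
\begin{proof}
For each clause $C$, let $b_{C,\alpha_C}$ be a longest of its seven vectors, let
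$s_C$ be the greatest length among the other six, and let
$M_C=(\sum_\alpha\norm{b_{C,\alpha}}^2)^{1/2}$. Since $M_C^2\ge2s_C^2$, keeping one
term of the following sum of nonnegative terms gives
\begin{equation}\label{eq:deficit}
M_C^p-\sum_\alpha\norm{b_{C,\alpha}}^p
=\sum_\alpha\norm{b_{C,\alpha}}^2\big(M_C^{p-2}-\norm{b_{C,\alpha}}^{p-2}\big)
\ge(2^{p/2-1}-1)\,s_C^p .
\end{equation}
It remains to compare $s_C$ with $M_C$ on average.

Define an assignment by $\sigma(v)=1$ if $\norm{y_v}\ge\norm{c-y_v}$, and
$\sigma(v)=0$ otherwise. For $v\in C$, the sum
$\sum_{\alpha:\,\alpha(v)=\sigma(v)}b_{C,\alpha}$ is the longer of $y_v$ and $c-y_v$,
so its length is at least $\norm c/2$. If $\sigma$ violates $C$, then
$\sigma(v)\ne\alpha_C(v)$ for some $v\in C$. For that $v$ the sum omits
$b_{C,\alpha_C}$, and therefore $\norm c/2\le6s_C$. This happens for at least an
$\eps_0$ fraction of the clauses, so
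\[
\norm c^p\le\eps_0^{-1}12^p\,\E_Cs_C^p .
\]
On the other hand, every clause has $\norm{b_{C,\alpha_C}}\le\norm c+6s_C$ by
\eqref{eq:cons}, and so $M_C\le\sum_\alpha\norm{b_{C,\alpha}}\le\norm c+12s_C$. Hence
\[
\E_CM_C^p\le2^{p-1}\Big(\norm c^p+12^p\,\E_Cs_C^p\Big)
\le\eps_0^{-1}24^p\,\E_Cs_C^p .
\]
Thus the average of the right side of \eqref{eq:deficit} is at least
$(1-\theta)\E_CM_C^p$, as required.
\end{proof}

\begin{lemma}\label{lem:tensor}
Every $b\in L^{\otimes t}$ satisfies
$\E_S\norm{b_S}_p^p\le\theta^t\,\E_S\norm{b_S}^p$.
\end{lemma}
\begin{proof}
We use induction on $t$. For $t=0$ the vector $b$ is a single number and equality
holds. For $t\ge1$ write $S=(C,T)$ with $T\in\calC^{t-1}$, and cut $b_S$ according to
its first index $\alpha$ into seven pieces $b_{C,\alpha,T}\in\R^{7^{t-1}}$. For
fixed $(C,\alpha)$, the pieces are the blocks of an element of $L^{\otimes(t-1)}$.
For fixed $T$, they form a consistent family. Both statements are clear for a
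product of elements of $L$, and follow in general by linearity. The induction
hypothesis and then Lemma~\ref{lem:one} give
\begin{align*}
\E_S\norm{b_S}_p^p=\E_C\sum_\alpha\E_T\norm{b_{C,\alpha,T}}_p^p
&\le\theta^{t-1}\,\E_T\E_C\sum_\alpha\norm{b_{C,\alpha,T}}^p\\
&\le\theta^t\,\E_T\E_C\Big(\sum_\alpha\norm{b_{C,\alpha,T}}^2\Big)^{p/2}
=\theta^t\,\E_S\norm{b_S}^p.\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thm:hard}
For every $p>2$ and $\eta\in(0,1)$, it is NP-hard to distinguish instances of
\Sub{n-1,p} with $\opt\le1$ from instances with $\opt\ge(1-\eta)\gamma_p$.
\end{theorem}
\begin{proof}
Take $K$ from Claim~\ref{clm:clt} and choose $t\ge1$ with $K\theta^{t/p}\le\eta/2$.
Claim~\ref{clm:complete} handles satisfiable formulas. For a formula far from
satisfiable, let $b$ be optimal in \eqref{eq:inst}, and put
$N=(\E_S\norm{b_S}^p)^{1/p}$. Then $N\ge(\E_S\norm{b_S}^2)^{1/2}=1$. Apply
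Claim~\ref{clm:clt} to each block and take $L_p$ norms over $S$. By the triangle
inequality, $\norm{b_S}_\infty\le\norm{b_S}_p$ and Lemma~\ref{lem:tensor},
\[
(\gamma_p-\eta/2)N\;\le\;\opt+K\Big(\E_S\norm{b_S}_p^p\Big)^{1/p}
\;\le\;\opt+(\eta/2)N .
\]
So $\opt\ge\gamma_p-\eta\ge(1-\eta)\gamma_p$, because $\gamma_p\ge1$.
\end{proof}

\begin{remark}\label{rem:bits}
The basis in the reduction is obtained by Gaussian elimination and Gram--Schmidt.
Moving each point by at most $\rho\,m^{-1/p}$ changes the cost of every subspace by
at most $\rho$. The points can therefore be rounded to rationals of polynomial bit
length, with an arbitrarily small constant change in the two thresholds.
\end{remark}

\begin{remark}
Appending zero coordinates to the points, with $k$ unchanged, preserves the
optimum: projecting a subspace onto the original coordinates increases neither its
dimension nor any distance. As in \cite{DTV}, the hardness thus extends to
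$k=n^{\Omega(1)}$.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{ALMSS} S.~Arora, C.~Lund, R.~Motwani, M.~Sudan and M.~Szegedy. Proof
verification and the hardness of approximation problems. \emph{J. ACM} 45, 1998.

\bibitem{AS} S.~Arora and S.~Safra. Probabilistic checking of proofs: a new
characterization of NP. \emph{J. ACM} 45, 1998.

\bibitem{Beckner} W.~Beckner. Inequalities in Fourier analysis. \emph{Ann. of
Math.} 102, 1975.

\bibitem{BGGLT} V.~Bhattiprolu, M.~Ghosh, V.~Guruswami, E.~Lee and M.~Tulsiani.
Inapproximability of matrix $p\to q$ norms. \emph{SIAM J. Comput.} 52, 2023.
arXiv:1802.07425.

\bibitem{BGLR} V.~Bhattiprolu, V.~Guruswami, E.~Lee and X.~Ren. Inapproximability
of finding sparse vectors in codes, subspaces, and lattices. arXiv:2410.02636.

\bibitem{BJ} M.~Bownik and J.~Jasper. Constructive proof of the Carpenter's
theorem. arXiv:1302.6632.

\bibitem{BRS} J.~Bri\"et, O.~Regev and R.~Saket. Tight hardness of the
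non-commutative Grothendieck problem. \emph{Theory of Computing} 13(15), 2017.

\bibitem{DTV} A.~Deshpande, M.~Tulsiani and N.~K.~Vishnoi. Algorithms and hardness
for subspace approximation. \emph{SODA}, 2011. arXiv:0912.1403.

\bibitem{DV} A.~Deshpande and K.~Varadarajan. Sampling-based dimension reduction
for subspace approximation. \emph{STOC}, 2007.

\bibitem{DS} I.~Dinur and D.~Steurer. Analytical approach to parallel repetition.
\emph{STOC}, 2014.

\bibitem{ENO} F.~Ebrahimnejad, A.~Nagda and S.~Oveis Gharan. On approximability of
the permanent of PSD matrices. arXiv:2404.10959.

\bibitem{GRSW} V.~Guruswami, P.~Raghavendra, R.~Saket and Y.~Wu. Bypassing UGC from
some optimal geometric inapproximability results. \emph{ACM Trans. Algorithms} 12,
2016. ECCC TR10-177.

\bibitem{Haa} U.~Haagerup. The best constants in the Khintchine inequality.
\emph{Studia Math.} 70, 1981.

\bibitem{Horn} A.~Horn. Doubly stochastic matrices and the diagonal of a rotation
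matrix. \emph{Amer. J. Math.} 76, 1954.

\bibitem{Kad} R.~V.~Kadison. The Pythagorean theorem: I. The finite case.
\emph{Proc. Natl. Acad. Sci. USA} 99, 2002.

\bibitem{Khot} S.~Khot. On the power of unique 2-prover 1-round games.
\emph{STOC}, 2002.

\bibitem{KhotSmooth} S.~Khot. Hardness results for coloring 3-colorable 3-uniform
hypergraphs. \emph{FOCS}, 2002.

\bibitem{KNS} G.~Kindler, A.~Naor and G.~Schechtman. The UGC hardness threshold of
the $L_p$ Grothendieck problem. \emph{Math. Oper. Res.} 35, 2010.

\bibitem{NRT} A.~Nemirovski, C.~Roos and T.~Terlaky. On maximization of quadratic
form over intersection of ellipsoids with common center. \emph{Math. Program.} 86,
1999.

\bibitem{OAI} OpenAI. The Unique Games Theorem. Preprint, September 2026,
\texttt{github.com/openai/math}.

\bibitem{Per} A.~Peregudin. Sharp approximation thresholds for power means of
common-subspace volumes. arXiv:2610.39148.

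\bibitem{Raz} R.~Raz. A parallel repetition theorem. \emph{SIAM J. Comput.} 27,
1998.

\bibitem{SV} N.~D.~Shyamalkumar and K.~Varadarajan. Efficient subspace
approximation algorithms. \emph{SODA}, 2007.

\bibitem{VVYZ} K.~Varadarajan, S.~Venkatesh, Y.~Ye and J.~Zhang. Approximating the
radii of point sets. \emph{SIAM J. Comput.} 36, 2007.

\end{thebibliography}

\appendix

\section{Unique-Games Hardness without the PCP Theorem}\label{app:ug}

An instance $\U$ of \ULC{} consists of a bipartite graph and a permutation
$\pi_{vw}$ of $[R]$ for each edge $(v,w)$. A labeling $\ell$ of the vertices
satisfies $(v,w)$ if $\ell(w)=\pi_{vw}(\ell(v))$, and $\val(\U)$ is the largest
fraction of edges that can be satisfied. Here is the hardness theorem as stated in
\cite{DTV}.

\begin{theorem}\label{thm:ug}
For every $p\ge2$ and $\eta\in(0,1)$ there are $\eps,\delta>0$ and a reduction from
\ULC{} to \Sub{n-1,p}, running in polynomial time for each fixed $R$, such that
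\[
\val(\U)\ge1-\eps\implies\opt\le1+\eta,\qquad
\val(\U)\le\delta\implies\opt\ge(1-\eta)\gamma_p .
\]
\end{theorem}

For $p=2$ we have $\gamma_2=1$, and any fixed instance with optimum $1$ will do.
For $p>2$ the statement follows from Theorem~\ref{thm:hard}, since deciding whether
$\val(\U)\ge1-\eps$ is in NP. The following direct proof uses only
Claim~\ref{clm:clt}. It keeps the consistency penalty and the random labeling of
\cite{DTV}, but treats both sides of the graph alike and uses absolute thresholds.
This removes the need for their four classes of vertices.

\begin{proof}
Let $p>2$, take $K$ from Claim~\ref{clm:clt}, and choose $s\in(0,1/2)$ so small that
\[
\kappa:=4s^2+(4s^2)^{1-2/p}\gamma_p^2\quad\text{satisfies}\quad K\sqrt\kappa\le\eta/2 .
\]
Put $B=\gamma_p^p\,s^{-p-2}$, $\delta=s^{10}$ and $\eps=\eta/(2B)$. Delete isolated
vertices. Below, $(v,w)$ is a uniformly random edge and $u$ is a uniformly random
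endpoint of it. Give each vertex a vector of variables in $\R^R$, and put
$\Delta_{vw}(i)=b_v(i)-b_w(\pi_{vw}(i))$. The instance is
\[
\opt^p=\min\Big\{\E F_p(b_u)^p+B\,\E\norm{\Delta_{vw}}_p^p\;:\;\E\norm{b_u}^2=1\Big\}.
\]
Multiplying the variables of each vertex by the square root of its probability
turns the constraint into $\norm z=1$. The objective is a sum of $p$th powers of
absolute values of linear forms, so this is an instance of \Sub{n-1,p}.

\emph{Completeness.} Give each vertex the basis vector of its label in an optimal
labeling. The objective is at most $1+2B\eps=1+\eta$.

\emph{Soundness.} Let $b$ be optimal. We may assume $\opt\le\gamma_p$, so that
$\E\norm{b_u}^p\le\gamma_p^p$ and $\E\norm{\Delta_{vw}}_p^p\le s^{p+2}$. Call an
edge \emph{good} if $\norm{b_v},\norm{b_w}\le1/s$ and
$\norm{\Delta_{vw}}_\infty\le s$. By Markov's inequality, all but a $3s^2$ fraction
of the edges are good.

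Label each vertex independently by a uniformly random coordinate at which its
vector has magnitude at least $s$, or arbitrarily if there is none. An endpoint of
a good edge has at most $s^{-4}$ such coordinates. If one endpoint of a good edge
has a coordinate of magnitude at least $2s$, then the matching coordinate at the
other endpoint has magnitude at least $s$, and the edge is satisfied with
probability at least $s^8$. The fraction of edges of this kind is therefore at most
$\delta/s^8=s^2$. Hence $\Prob[\norm{b_u}_\infty\ge2s]\le4s^2$, and H\"older's
inequality gives $\E\norm{b_u}_\infty^2\le\kappa$. Now apply Claim~\ref{clm:clt} to
$b_u$ and take $L_2$ norms over $u$:
\[
\gamma_p-\eta/2\;\le\;\big(\E F_p(b_u)^2\big)^{1/2}+K\sqrt\kappa\;\le\;\opt+\eta/2 .
\]
Thus $\opt\ge\gamma_p-\eta\ge(1-\eta)\gamma_p$.
\end{proof}

\end{document}
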